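\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\title[Falling networks of rigid links]{Overdamped fall of rigid-link networks and fabrics: thermal selection of the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

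\begin{abstract}
The equations of overdamped motion of an inextensible network are ill-posed under compression. Their known global solutions rest on a relaxed constraint and on the ansatz that the tension is nonnegative. We derive both from the Brownian dynamics of freely jointed rigid links, which can bear forces of either sign. If the links have length $a$ and the temperature is $\vt$, this dynamics follows the gradient flow of the convexified problem with a mean square error of order $\vt+a^2/\vt$, up to a logarithm. The bound is uniform in time and in the size and topology of the network. For $a^2\ll\vt\ll1$ the continuum limit is the unique fall with nonnegative tension, both for finite networks and for Chebyshev--Rivlin fabrics. At a fixed temperature the limit is the flow with the inverse Langevin law of rubber elasticity. The convergence is stable under vanishing perturbing forces, and for this stable convergence the threshold $a^2$ is optimal.
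\end{abstract}
\maketitle

\section{Introduction}\label{s:in}

An \emph{inextensible network} consists of strings of prescribed lengths tied together at junctions. A \emph{fabric} is a continuum woven from two families of such strings. The mathematical theory of fabrics goes back to Chebyshev \cite{Ch} and Rivlin \cite{Ri}. Pipkin \cite{Pi} allowed the threads to shorten, and the equilibria of his relaxed model were studied by Paroni \cite{Pa} and \v Silhav\'y \cite{Si}. Much less is known about the evolution. For a single string with inertia there are local smooth solutions \cite{Pr} and global Young measure solutions \cite{SeV}. In the overdamped regime, global generalized solutions were constructed by Shi and Vorotnikov \cite{SV} for a whip, and by Telciyan and Vorotnikov \cite{TV} for a triod.

Let $d\ge2$, and let $g\in\R^d$, $|g|=1$, be the gravity vector. We consider two kinds of reference domains $\Omega$, of dimension $m$, with a nonempty pinned set $\Gamma\subset\Omega$.
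\begin{itemize}
\item[(N)] \emph{Networks}, $m=1$. Here $\Omega$ is a finite connected metric graph with edges of unit length, and $\Gamma$ is a set of vertices.
\item[(F)] \emph{Fabrics}, $m=2$. Here $\Omega=[0,1]^2$, and $\Gamma$ is a union of vertices and closed edges of the square grid of some mesh $1/k_0$.
\end{itemize}
We normalize the Lebesgue measure $ds$ on $\Omega$ to have mass one. The overdamped fall $\eta(t,\cdot):\Omega\to\R^d$ is formally governed by
\begin{equation}\label{pde}
\p_t\eta=\sum_{i=1}^m\p_i(\sigma_i\p_i\eta)+g,\qquad |\p_i\eta|=1,\qquad \eta(0,\cdot)=\alpha,
\end{equation}
with $\eta$ prescribed on $\Gamma$ and with balance of forces at the free junctions and the free boundary. The multipliers $\sigma_i$ are the \emph{tensions}. Geometrically, \eqref{pde} is the $L^2$ gradient flow of the potential energy $E(\eta)=-\int_\Omega g\cdot\eta\,ds$ on the non-convex set $\A=\{|\p_i\eta|=1\}$.

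Where the tension is negative, \eqref{pde} is backward parabolic. The solutions of \cite{SV,TV} are obtained by making the ansatz $\sigma\ge0$, and they satisfy the relaxed constraints
\begin{equation}\label{relax}
\sigma_i\ge0,\qquad |\p_i\eta|\le1,\qquad \sigma_i(1-|\p_i\eta|^2)=0.
\end{equation}
The sign does not follow from \eqref{pde}. For instance, the upright whip is a smooth stationary solution with negative tension, while the solution of \cite{SV} with the same datum falls. The approximating problems of \cite{SV,TV} have the sign built in, so they cannot tell whether \eqref{relax} describes the motion of a body that is really subject to the two-sided constraint. The purpose of this paper is to show that it does.

We use the standard bead--rod model of polymer physics \cite{Kr,Fi,Hi}. A \emph{bead--rod network} is a finite connected graph, whose vertices are called beads and whose edges are called links. At least one bead is pinned at a given point of $\R^d$, and $N$ beads are free. We always assume that the links are partitioned into \emph{strands}. A strand is a path, possibly closed, of at least $13$ links whose interior beads are free and have degree two. We equip the space of positions of the free beads with the scalar product $\langle x,y\rangle=\frac1N\sum_jx_j\cdot y_j$ and the corresponding norm $\|\cdot\|$. Given the link length $a$, we set $E(x)=-\frac1N\sum_jg\cdot x_j$ and
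\[
\A_N=\{|x_i-x_j|=a\text{ for all links }ij\},\qquad \K_N=\{|x_i-x_j|\le a\text{ for all links }ij\}.
\]
The freely jointed measure on $\A_N$ is the probability measure $\mu\propto\prod_{ij}\delta(|x_i-x_j|-a)\,dx$. At the temperature $\vt\in(0,1]$, the network performs the diffusion $X(t)$ on $\A_N$ whose law $\rho_t\mu$ solves
\begin{equation}\label{fp}
\p_t\rho=\dv_\mu\big(T\nabla\rho+\rho\nabla(E+U)\big),\qquad T=\vt/N .
\end{equation}
The precise construction is given in Section \ref{s:mic}. The potential $U$ is a perturbation that satisfies $|U(x)-U(y)|\le\ell\|x-y\|$ with $\ell\le1$. The main case is $U=0$, in which an unconstrained bead would obey $dX_j=g\,dt+\sqrt{2\vt}\,dB_j$. For $U=0$ and $\vt=0$ one recovers the gradient flow of $E$ on $\A_N$. We assume that $\rho_0$ is bounded, and we denote its entropy per bead by
\[
S=\frac1N\int\rho_0\log\rho_0\,d\mu .
\]

\begin{rem}[Data and discretization]\label{r:data}
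A map $\zeta:\Omega\to\R^d$ is \emph{strictly short} if $\max_i\|\p_i\zeta\|_{L^\infty}<1$. We assume that the pins leave some slack, in the sense that their positions are given by a strictly short $C^1$ map $\beta$. In case (N), $C^1$ means continuous on $\Omega$ and $C^1$ on each closed edge. We put
\[
\K=\{\eta:\Omega\to\R^d\text{ Lipschitz}:\ |\p_i\eta|\le1\text{ a.e.},\ \eta=\beta\text{ on }\Gamma\}.
\]
In case (N) we replace every edge by a strand of $M\ge13$ links, so that $a=1/M$. In case (F) we do the same with every edge of the grid of mesh $1/k$, where $k_0$ divides $k$, so that $a=1/(kM)$. Each bead $j$ thus has a label $s_j\in\Omega$. The ends of strands that lie in $\Gamma$ are pinned at $\beta(s_j)$.
\end{rem}

Let $\Sp$ be the unit sphere of $\R^d$ with its uniform probability measure $d\tau$. For $\theta\ge0$ define
\begin{equation}\label{energy}
W(p)=\sup_{w\in\R^d}\Big(w\cdot p-\log\int_\Sp e^{w\cdot\tau}d\tau\Big),\qquad
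\En_\theta(\eta)=E(\eta)+\frac\theta m\sum_{i=1}^m\int_\Omega W(\p_i\eta)\,ds\quad(\eta\in\K).
\end{equation}
The last term is omitted if $\theta=0$, and $\En_\theta=+\infty$ outside $\K$. This functional is convex and lower semicontinuous on $L^2(\Omega;\R^d)$. Hence it has a unique gradient flow from every $\alpha\in\K$, see \cite[Chapter III]{Br}. Our main result is the following.

\begin{thm}[Continuum limit]\label{t:main}
Let $\alpha\in\K$. Consider a sequence of discretizations as in Remark \ref{r:data}, with $M\to\infty$ in case \emph{(N)} and $k\to\infty$ in case \emph{(F)}. Suppose that along this sequence
\begin{equation}\label{hyp}
\vt\to\theta,\qquad \ell\to0,\qquad a^2S\to0,\qquad \EE\max_j|X_j(0)-\alpha(s_j)|\to0,
\end{equation}
and that $\vt/a^2\to\infty$. If $\theta>0$, suppose that $M\to\infty$ in case \emph{(F)} as well. Then
\begin{equation}\label{conv}
\sup_{t\ge0}\ \EE\max_j|X_j(t)-\eta(t,s_j)|\to0,
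\end{equation}
where $\eta$ is the gradient flow of $\En_\theta$ starting from $\alpha$. If $\theta=0$, then $\eta$ is the unique generalized solution of \eqref{pde} with the constraints \eqref{relax}. For the triod it is the solution constructed in \cite{TV}.
\end{thm}

Generalized solutions are introduced in Definition \ref{d:sol}. Initial laws that satisfy \eqref{hyp} exist for every $\alpha$, see Remark \ref{r:init}. Note that $\alpha$ may be an equilibrium under compression, such as an arch. Thus a vanishing noise turns the two-sided constraint into a one-sided one. For fabrics, the theorem derives the overdamped version of Pipkin's model from a net of rigid links.

For $\theta>0$ and $m=1$ the limit equation formally reads
\[
\p_t\eta=\p_s\psi+g,\qquad \p_s\eta=\mathcal L(|\psi|/\theta)\,\frac{\psi}{|\psi|},
\]
where $\mathcal L(w)=\coth w-1/w$ if $d=3$. This is the constitutive law of Kuhn and Gr\"un \cite{KG} and of James and Guth \cite{JG}. It has the same form as the approximating problems of \cite{SV,TV}, with the temperature as the regularization parameter.

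Theorem \ref{t:main} follows from a non-asymptotic estimate, Theorem \ref{t:est}, which holds for every bead--rod network. At low temperature it says that $X$ stays within mean square distance $C\ep\log(2+1/\ep)$ of the gradient flow of $E$ on $\K_N$, apart from the initial error, where
\[
\ep=\vt+\frac{a^2}{\vt}+a^2S+\ell .
\]
The constant depends only on $d$ and on the radius of a ball that contains the network. The lower bound on the temperature has the right order.

\begin{thm}[Optimality of the threshold]\label{t:sharp}
Let $\Omega=[0,1]$, $\Gamma=\{0\}$ and $\alpha(s)=-sg$. Suppose that $a\to0$, $\vt/a^2\to0$ and $a^2\log\vt\to0$. Then there are perturbations $U$ and initial laws satisfying \eqref{hyp} for which
\[
\sup_{0\le t\le e^N}\EE\max_j|X_j(t)-\alpha(s_j)|\to0 .
\]
In particular, \eqref{conv} fails.
\end{thm}

We do not know whether \eqref{conv} persists for some range of temperatures $\vt\lesssim a^2$ when $U$ is exactly zero. As in \cite{TV}, the networks may cross themselves. One can also take the Riemannian volume of $\A_N$ as the reference measure, as Kramers did \cite{Kr}. We show in the Appendix that for $\theta=0$ and $M\to\infty$ this gives the same limit.

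We are not aware of an earlier rigorous nonlinear hydrodynamic limit for the bead--rod model, even for one chain. Preston \cite{Pr} proved that inertial chains approximate smooth motions of a whip for a short time. Cicalese, Gloria and Ruf \cite{CGR} derived nonlinear elasticity from polymer networks in equilibrium. Hydrodynamic limits of unconstrained gradient models are classical \cite{GPV,FS}. From these two works we borrow the use of the entropy dissipation and the idea of following the $L^2$ distance to a discretized limit flow. They do not cover rigid constraints or vanishing temperature.

The difficulty is that $\A_N$ is a singular variety on which $E$ has many saddle points. Near a configuration with straight or folded strands, the network cannot shorten to first order. Our strategy is to prove the evolution variational inequality \cite{Br,AGS} of the convex problem directly for $X$. One would like to test \eqref{fp} with the field $y-x$, where $y\in\K_N$, but this field is not tangent to $\A_N$. We correct it inside short pieces of the strands by rotating the links with some velocities $V$. These velocities must blow up at the collinear configurations. The key point (Lemma \ref{l:field}) is that they can be chosen to satisfy
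\[
\dv V\ge c|V|^2-C .
\]
The correction has size $a|V|$, and the noise contributes $-\vt\dv V$. The second term absorbs the first precisely when $\vt\gg a^2$. No estimate of the tensions is needed, which is why the topology plays no role.

Section \ref{s:mic} constructs the microscopic dynamics, and Section \ref{s:field} the vector fields. The uniform estimates are proved in Section \ref{s:est}. In Section \ref{s:lim} we define generalized solutions and prove Theorem \ref{t:main}. Theorem \ref{t:sharp} is proved in Section \ref{s:sharp}.

\section{Microscopic problem}\label{s:mic}

Every integer $M\ge13$ is a sum of odd numbers between $7$ and $19$. We use this to cut each strand, once and for all, into \emph{short blocks} with such numbers of links. A \emph{block} is a union of consecutive short blocks of one strand.

A block with $n$ links is described, up to translation, by the directions $\tau=(\tau_1,\dots,\tau_n)$ of its links. They range over the product $\Sigma_n$ of $n$ copies of $\Sp$. We write $\bar\tau=\frac1n\sum\tau_j$. For a tangent vector $V=(V_1,\dots,V_n)$ we write $\bar V=\frac1n\sum V_j$ and $|V|^2=\sum|V_j|^2$. A point $\tau$ is \emph{collinear} if $\tau_j=\pm e$ for some $e\in\Sp$ and all $j$. Let $r(\tau)$ be the Euclidean distance to the set of collinear points, and let $P_e=I-e\otimes e$. The following normal form is well known in the theory of linkages, cf. \cite[Chapter 1]{Fa}.

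\begin{lem}\label{l:morse}
Let $n\ge7$ be odd. The map $\tau\mapsto\bar\tau$ is a submersion on $\{r>0\}$. Near every collinear point there are smooth coordinates $\omega\in\Sp$, $z=(z',z'')\in\R^{d'}\times\R^{d''}$ in which $r$ is comparable to $|z|$ and
\begin{equation}\label{morse}
\bar\tau=(c_0-|z'|^2+|z''|^2)\,\omega,\qquad c_0>0,\qquad d'+d''=(d-1)(n-1)\ge6 .
\end{equation}
Either $c_0=1$ and $d''=0$ (the straight case), or $d',d''\ge1$ (the folded case).
\end{lem}

\begin{proof}
The image of the differential is the sum of the hyperplanes $\tau_j^\perp$, which gives the first claim. Consider a collinear point $(\epsilon_je)_j$ with $n_+$ plus signs and $n_-$ minus signs. Since $n$ is odd, we may assume that $c_0=(n_+-n_-)/n>0$. Use the coordinates $v_j=P_e\tau_j$, and put $\omega=\bar\tau/|\bar\tau|$. On the submanifold $\{\omega=e\}=\{\sum v_j=0\}$ we have
\[
|\bar\tau|=c_0-\frac1{2n}\sum\epsilon_j|v_j|^2+O(|v|^4).
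\]
The form $\sum\epsilon_j|v_j|^2$ is positive definite on the space $\{(\epsilon_jv)_j:v\perp e\}$. The orthogonal complement of this space with respect to the form is $\{\sum v_j=0\}$. So the form is nondegenerate there, with signature $d'=(d-1)(n_+-1)$, $d''=(d-1)n_-$. The Morse lemma provides the coordinates $z$ on $\{\omega=e\}$. We transport them to nearby values of $\omega$ by a smooth family of rotations.
\end{proof}

For a short block, let $\mathfrak m_p=\delta(\bar\tau-p)\,d\tau$ be the coarea measure on $\{\bar\tau=p,\ r>0\}$.

\begin{lem}\label{l:vol}
For all $p$ and all $\epsilon>0$ we have $\mathfrak m_p(\Sigma_n)\le C$ and $\mathfrak m_p(r<\epsilon)\le C\epsilon^4$. For every $\lambda>0$ there is $c_\lambda>0$ such that $\mathfrak m_p(r>c_\lambda)\ge c_\lambda$ if $|p|\le1-\lambda$.
\end{lem}

\begin{proof}
The upper bounds are clear away from the collinear set. In a chart \eqref{morse} they follow from
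\[
\int_{|z|<\epsilon}\delta(|z''|^2-|z'|^2-t)\,dz\le C\epsilon^{d'+d''-2},\qquad t\in\R,
\]
which is seen by integrating first over the larger group of variables. For the lower bound, by compactness it is enough to find a non-collinear preimage of each $p$ with $|p|<1$. Write $p=|p|e$, take a unit vector $e'\perp e$, and put $\tau_j=e\cos j\phi+e'\sin j\phi$ for $|j|\le(n-1)/2$. Then $\bar\tau=\frac{\sin(n\phi/2)}{n\sin(\phi/2)}e$, and this equals $p$ for some $\phi\in(0,2\pi/n]$.
\end{proof}

For $x\in\A_N$ let $r(x)$ be the minimum of $r$ over all short blocks, and put $\M=\{x\in\A_N:r(x)>0\}$. We assume that $\M\neq\emptyset$. By Lemma \ref{l:vol}, this holds whenever some configuration has all links shorter than $a$, and hence in the setting of Remark \ref{r:data}.

Consider any partition of the strands into blocks $B$. The ends of the blocks are called \emph{nodes}, and $x'$ denotes the positions of the free nodes. If $B$ has the beads $0,\dots,n$, let $p_B(x)=(x_n-x_0)/(na)$. In the variables $(x',\tau)$, the set $\M$ is cut out by the equations $\bar\tau_B=p_B(x)$. These are independent by Lemma \ref{l:morse}, so $\M$ is a smooth manifold. The measure $\mu$ on $\M$ is
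\begin{equation}\label{mu}
\mu=\mathrm{const}\cdot dx'\prod_B\delta\big(\bar\tau_B-p_B(x)\big)\,d\tau_B .
\end{equation}
This expression does not depend on the partition, as one sees by integrating out an intermediate node. The number of blocks is at most $N$, and the number of links is at most $2N$. Since the graph is connected and has a pinned node, there are at least as many blocks as free nodes.

By Lemma \ref{l:vol}, the measure \eqref{mu} is finite, so it can be normalized, and $\mu(r<\epsilon)=O(\epsilon^4)$ for a fixed network. Hence $1/r\in L^2(\mu)$. The functions $\chi_\epsilon=\min\{1,(r/\epsilon-1)_+\}$ have compact support in $\M$, and
\begin{equation}\label{cut}
\chi_\epsilon\uparrow1,\qquad \int\|\nabla\chi_\epsilon\|^2d\mu\to0\qquad\text{as }\epsilon\downarrow0 .
\end{equation}
Here and below, gradients on $\M$ refer to the metric induced by $\langle\cdot,\cdot\rangle$.

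Let $\nu\propto e^{-(E+U)/T}\mu$ be the Gibbs probability measure. Consider the Dirichlet form
\[
\mathcal D(\phi)=T\int\|\nabla\phi\|^2d\nu,\qquad \phi\in H^1(\M,\nu).
\]
By \eqref{cut}, compactly supported functions are dense in its domain, and the domain contains the constants. Hence $\mathcal D$ generates a conservative diffusion $X$ on $\M$, see \cite{FOT}. In particular, the discarded configurations are never reached. We only use the law of $X(t)$. It is $\rho_t\mu=h_t\nu$, where $h_t=\mathsf P_th_0$ and $\mathsf P_t$ is the self-adjoint Markov semigroup of $\mathcal D$. This is the meaning of \eqref{fp}. The density $h_t$ is bounded, and for $t>0$ it is a smooth function of $t$ with values in $H^1$. Define $u=-T\nabla h_t/h_t$, with $u=0$ where $h_t=0$. Then
\begin{equation}\label{weak}
\frac d{dt}\EE\phi(X)=\EE\langle u,\nabla\phi\rangle,\qquad \phi\in H^1,\ t>0 .
\end{equation}

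\begin{lem}[Dissipation and integration by parts]\label{l:diss}
We have
\begin{equation}\label{diss}
\int_0^\infty\EE\|u\|^2dt\le\vt S+\operatorname{osc}_\M(E+U).
\end{equation}
Let $Z$ be a smooth vector field on $\M$ such that $r\|Z\|$ is bounded and $\dv_\mu Z$ is bounded from below. Then, for $t>0$,
\begin{equation}\label{ibp}
T\,\EE\dv_\mu Z\le\EE\langle u+\nabla(E+U),Z\rangle .
\end{equation}
\end{lem}

\begin{proof}
The time derivative of $T\int(h_t+\epsilon)\log(h_t+\epsilon)\,d\nu$ is $-T^2\int\|\nabla h_t\|^2/(h_t+\epsilon)\,d\nu$. We integrate in time, discard the nonnegative final entropy, and let $\epsilon\to0$. This bounds the left-hand side of \eqref{diss} by $T\int h_0\log h_0\,d\nu$. It remains to note that $h_0\le\rho_0\exp(\operatorname{osc}(E+U)/T)$.

For \eqref{ibp}, the divergence theorem gives
\[
T\int\chi_\epsilon h_t\dv_\mu Z\,d\nu=\int\chi_\epsilon\langle-T\nabla h_t+h_t\nabla(E+U),Z\rangle\,d\nu-T\int h_t\langle\nabla\chi_\epsilon,Z\rangle\,d\nu .
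\]
Since $Z\in L^2(\nu)$, we conclude by \eqref{cut} and Fatou's lemma.
\end{proof}

\begin{rem}[Initial laws]\label{r:init}
In the setting of Remark \ref{r:data}, let $\zeta\in\K$ satisfy $|\p_i\zeta|\le1-2\lambda$. Use the partition into short blocks. Let $A$ be the set of all $x\in\M$ with $r(x)>c_\lambda$ and with $|x_j-\zeta(s_j)|\le\lambda a$ at every free node. On $A$ we have $|p_B|\le1-\lambda$ and $\max_j|x_j-\zeta(s_j)|\le Ca$. By \eqref{mu} and Lemma \ref{l:vol}, $\mu(A)\ge(c'_\lambda a^d)^N$. So the density $\rho_0=1_A/\mu(A)$ has $S\le C_\lambda+d\log(1/a)$. We obtain initial laws as in \eqref{hyp} by taking $\zeta=(1-\kappa)\alpha+\kappa\beta$, with $\kappa\to0$ slowly enough.
\end{rem}

\section{Expanding vector fields}\label{s:field}

Let $|q|\le1$. We say that a tangent vector field $V$ on an open subset of $\Sigma_n$ \emph{aims at $q$} if
\[
\bar V=q-\bar\tau .
\]
We look for such fields whose divergence dominates $|V|^2$. Inequalities of this kind are familiar from the vector field proofs of Hardy inequalities, cf. \cite{BFT}.

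\begin{rem}[Gluing]\label{r:glue}
The problem is local. Let $\sum\chi_l^2=1$, and suppose that near the support of $\chi_l$ the field $V^l$ aims at $q$ and satisfies $\dv V^l\ge2c|V^l|^2+F$. Then $V=\sum\chi_l^2V^l$ aims at $q$, and Young's and Jensen's inequalities give
\[
\dv V\ge c|V|^2+F-c^{-1}\sum_l|\nabla\chi_l|^2 .
\]
\end{rem}

\begin{lem}\label{l:field}
There are $c,C>0$, depending only on $d$, with the following property. For every short block and every $|q|\le1$ there is a smooth field $V$ on $\{r>0\}$ that aims at $q$ and satisfies
\begin{equation}\label{field}
|V|\le\frac Cr,\qquad \dv V\ge c|V|^2+c\,\frac{1-|q|}{r^2}-C .
\end{equation}
\end{lem}

\begin{proof}
By Remark \ref{r:glue} and compactness, it suffices to construct $V$ near each point of $\Sigma_n$, uniformly in $q$. Near a non-collinear point we take $V_j=P_{\tau_j}\xi$, where $\xi$ solves $\frac1n\sum P_{\tau_j}\xi=q-\bar\tau$. This field is bounded together with its derivatives.

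Near a collinear point we use the chart \eqref{morse}. The volume has a smooth positive density in this chart. So the divergence of a field $H$ differs from its divergence in coordinates by $O(|H|)$. Let $Y$ be the smooth field given by $\dot\omega=P_\omega q/|\bar\tau|$, $\dot z=0$. Define two fields that act on $z$ only:
\[
H=\frac{(z',-z'')}{2|z|^2},\qquad \Xi=\frac{(|z''|^2z',\,|z'|^2z'')}{|z|^4}.
\]
By \eqref{morse} we have $\bar Y=P_\omega q$, $\bar H=-\omega$ and $\bar\Xi=0$. Hence, for every constant $A$, the field
\[
V=Y+(|\bar\tau|-q\cdot\omega)H+A\,\Xi
\]
aims at $q$. Clearly $|V|=O(1/|z|)$.

\emph{The straight case.} Here $\Xi=0$. Put $\lambda=1-q\cdot\omega$, so that $1-|q|\le\lambda\le2$. Then $V=(Y-z/2)+\lambda H$, where the first term is smooth and $\lambda$ does not depend on $z$. In a small chart,
\[
\dv H=\frac{d'-2}{2|z|^2}+O\Big(\frac1{|z|}\Big)\ge\frac1{|z|^2}.
\]
Thus $\dv V\ge\lambda|z|^{-2}-C$ and $|V|^2\le C\lambda|z|^{-2}+C$, which gives \eqref{field}.

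\emph{The folded case.} Put $t=|z'|^2/|z|^2$. The divergence of $\Xi$ in coordinates is
\[
\frac{d'(1-t)+d''t-8t(1-t)}{|z|^2}.
\]
By the Cauchy--Schwarz inequality, $d'(1-t)+d''t\ge(\sqrt{d'}+\sqrt{d''})^2\,t(1-t)$. Moreover, $(\sqrt{d'}+\sqrt{d''})^2\ge6+2\sqrt5>10$. So the numerator is at least $\frac15(d'(1-t)+d''t)\ge\frac15$, and $\dv\Xi\ge\frac1{10}|z|^{-2}$ in a small chart. The divergence of the other two terms of $V$ is $O(|z|^{-2})$. For large $A$ we get $\dv V\ge|z|^{-2}$, and \eqref{field} follows again.
\end{proof}

For a general block, let $r_i$ be the values of $r$ on its short blocks, and put $\varrho^2=\sum r_i^2$.

\begin{cor}\label{c:long}
For every block with $n$ links and every $|q|\le1$ there is a smooth field $V^0$ on $\{\min r_i>0\}$ that aims at $q$ and satisfies $|V^0|\le C\sqrt n/\min r_i$ and
\begin{equation}\label{long}
\dv V^0\ge c|V^0|^2+c\,(1-|q|)\frac{n^2}{\varrho^2}-Cn .
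\end{equation}
The constants depend only on $d$.
\end{cor}

\begin{proof}
Use the field of Lemma \ref{l:field}, with the same $q$, on each short block. There are at least $n/19$ short blocks, so $\sum r_i^{-2}\ge(n/19)^2\varrho^{-2}$.
\end{proof}

At a fixed temperature we need the optimal value of the last term in \eqref{long}. We first recall some properties of $W$. The integral $\int_\Sp e^{w\cdot\tau}d\tau$ is a constant multiple of $|w|^{1-d/2}I_{d/2-1}(|w|)$. It equals $\prod_l(1+|w|^2/j_l^2)$, where $j_l$ are the positive zeros of the Bessel function $J_{d/2-1}$. Its logarithm is $|w|-\frac{d-1}2\log(1+|w|)+O(1)$. See \cite[\S\S 7.23, 15.41]{Wa}. Consequently $W$ is radial, convex and nonnegative. It is finite and smooth in the open unit ball, infinite elsewhere, and
\begin{equation}\label{wlog}
W(p)=-\tfrac{d-1}2\log(1-|p|)+O(1),\qquad |p|<1 .
\end{equation}
If $w=\nabla W(p)$, then $|p|/|w|=\sum_l2/(j_l^2+|w|^2)$, which decreases as $|p|$ grows. Therefore
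\begin{equation}\label{wconv}
W(p)\text{ is a convex increasing function of }|p|^2 .
\end{equation}

\begin{lem}\label{l:warm}
For every $\kappa\in(0,1)$ there are $n_\kappa$ and $c_\kappa\in(0,\kappa]$, depending only on $\kappa$ and $d$, with the following property. For every block with $n\ge n_\kappa$ links and every $|q|<1$ there is a smooth field $V$ on $\{\min r_i>0\}$ that aims at $q$, such that $|V|\min r_i$ is bounded and
\begin{equation}\label{warm}
\dv V\ge c_\kappa|V|^2+n\big(W(\bar\tau)-(1+\kappa)W(q)-\kappa\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal P$ be the compact space of probability measures on $\Sp$. For $f\in\mathcal P$ put
\[
\bar f=\int\tau\,df,\qquad \Delta(f)=\min_{e\in\Sp}\int\min_\pm|\tau\mp e|^2df .
\]
Both functions are continuous. We identify $\tau\in\Sigma_n$ with its empirical measure $f=\frac1n\sum\delta_{\tau_j}$. Then $\varrho^2\le n\Delta$ and $\Delta\le2(1-|\bar\tau|)$.

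Step 1. We first treat nearly collinear blocks. By \eqref{wlog},
\[
W(\bar\tau)-W(q)\le\frac{d-1}2\log\frac{2(1-|q|)}{\Delta}+C .
\]
Since the logarithm is sublinear, \eqref{long} implies
\begin{equation}\label{step1}
\dv V^0\ge c|V^0|^2+n\Big(W(\bar\tau)-W(q)+\frac c2\,\frac{1-|q|}\Delta-C_1\Big)
\end{equation}
with $C_1=C_1(d)$. If $\kappa W(q)\ge C_1$, we take $V=V^0$. So we may assume that $q$ belongs to the set $D=\{W\le C_1/\kappa\}$, which is compact in the open unit ball. There is $\Delta_0>0$ such that the last two terms in \eqref{step1} have a nonnegative sum whenever $q\in D$ and $\Delta<\Delta_0$.

Step 2. Let $(f_0,q_0)\in\mathcal P\times D$ with $\Delta(f_0)>0$. Then $|\bar f_0|<1$, and the matrix $\int P_\tau\,df_0$ is invertible. We claim that there is a smooth tangent field $b$ on $\Sp$ with
\begin{equation}\label{b}
\int b\,df_0=q_0-\bar f_0,\qquad \int\dv b\,df_0\ge W(\bar f_0)-W(q_0).
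\end{equation}
The linear map $b\mapsto\int b\,df_0$ is onto $\R^d$. If the functional $\int\dv b\,df_0$ does not vanish on its kernel, the two integrals can be prescribed independently. Otherwise there is $w\in\R^d$ with $\int(\dv b+w\cdot b)\,df_0=0$ for all $b$. This means that $f_0$ is proportional to $e^{w\cdot\tau}d\tau$, so $w=\nabla W(\bar f_0)$. Any $b$ that satisfies the first condition in \eqref{b} then has $\int\dv b\,df_0=w\cdot(\bar f_0-q_0)$. The second condition follows from the convexity of $W$.

Step 3. For $(f,q)$ close to $(f_0,q_0)$ define
\[
V_j=b(\tau_j)+P_{\tau_j}\xi,\qquad \xi=\Big(\int P_\tau\,df\Big)^{-1}\Big(q-\bar f-\int b\,df\Big).
\]
This field aims at $q$, and $|V|^2=O(n)$. The vector $\xi$ vanishes at $(f_0,q_0)$. It is a smooth function of finitely many averages, so $\p\xi/\p\tau_j=O(1/n)$. Hence
\[
\frac1n\dv V=\int\dv b\,df-(d-1)\,\xi\cdot\bar f+O(1/n).
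\]
By \eqref{b}, this is at least $W(\bar\tau)-W(q)-\kappa/4$ for all large $n$, in a neighbourhood of $(f_0,q_0)$ that does not depend on $n$.

Step 4. Cover $\mathcal P\times D$ by $\{\Delta<\Delta_0\}$ and finitely many of the neighbourhoods from Step 3. If $c_\kappa$ is small and $n$ is large, on each of these sets we have a field that aims at $q$ and satisfies
\[
\dv V\ge2c_\kappa|V|^2+n\big(W(\bar\tau)-W(q)-\kappa/2\big).
\]
Choose a subordinate partition $\sum\chi_l^2=1$ that consists of smooth functions of $q$ and of finitely many polynomial moments of $f$. As functions on $\Sigma_n$, they satisfy $|\nabla\chi_l|^2=O(1/n)$. Remark \ref{r:glue} now gives \eqref{warm} for large $n$.
\end{proof}

\section{Uniform estimates for the microscopic solutions}\label{s:est}

In this section the bead--rod network is arbitrary, subject to $\M\neq\emptyset$. Let $L$ be such that $|x_j|\le L$ for all $x\in\K_N$ and all beads $j$. The constants $C$ depend only on $d$ and $L$. We treat two cases at once.
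\begin{itemize}
\item[(i)] \emph{The cold case.} We put $\theta=0$, $\kappa=0$ and $\ep=\vt+a^2/\vt+a^2S+\ell$.
\item[(ii)] \emph{The warm case.} We put $\theta=\vt$, fix $\kappa\in(0,1)$, and assume that every strand has at least $n_\kappa$ links. We put $\ep=\kappa+C_\kappa(a^2/\vt+a^2S)+\ell$, where $C_\kappa$ is a sufficiently large constant depending only on $\kappa$ and $d$.
\end{itemize}
The discrete counterpart of \eqref{energy} is
\[
\En^N=E+\Psi\ \text{ on }\K_N,\qquad \Psi(x)=\frac\theta N\sum_{\text{links }ij}W\Big(\frac{x_i-x_j}a\Big),
\]
with $\Psi=0$ in the cold case and $\En^N=+\infty$ outside $\K_N$. Let $y(t)$ be the gradient flow of this convex function, starting from a point $y(0)$ of finite energy. By \cite[Chapter III]{Br},
\begin{gather}
\langle\dot y,y-x\rangle\le\En^N(x)-\En^N(y)\qquad\text{for a.e. }t\text{ and all }x,\label{evi}\\
\Psi(y(t))+\int_0^t\|\dot y\|^2dt'\le\Psi(y(0))+2L.\label{ydiss}
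\end{gather}

\begin{thm}[Uniform error estimate]\label{t:est}
In both cases,
\[
\sup_{t\ge0}\EE\|X(t)-y(t)\|^2\le\EE\|X(0)-y(0)\|^2+C\big(1+\Psi(y(0))\big)\,\ep\log(2+1/\ep).
\]
\end{thm}

Uniformity in time comes from the following growth property, which is also independent of the topology.

\begin{lem}\label{l:growth}
Let $y_*$ be a minimizer of $\En^N$. Then $\En^N(x)-\En^N(y_*)\ge\frac1{4L}\|x-y_*\|^2$ for all $x$. In particular,
\begin{equation}\label{decay}
\|y(t)-y_*\|^2\le4L^2e^{-t/(2L)} .
\end{equation}
\end{lem}

\begin{proof}
A convex combination of two configurations has some slack, and we use this slack to lower it. Let $x\in\K_N$ and $0<\lambda<1$. Put
\[
v=(1-\lambda)y_*+\lambda x,\qquad z=\sqrt{\lambda(1-\lambda)}\,(x-y_*),\qquad h_j=L+g\cdot v_j\in[0,2L],
\]
and $\tilde x_j=v_j+\big(\sqrt{h_j^2+|z_j|^2}-h_j\big)g$. The pinned beads are not moved. The map $(v_j,z_j)\mapsto\tilde x_j$ is $1$-Lipschitz from $\R^{2d}$ to $\R^d$, so
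\[
|\tilde x_i-\tilde x_j|^2\le|v_i-v_j|^2+|z_i-z_j|^2=(1-\lambda)|y_{*i}-y_{*j}|^2+\lambda|x_i-x_j|^2 .
\]
Hence $\tilde x\in\K_N$, and $\Psi(\tilde x)\le(1-\lambda)\Psi(y_*)+\lambda\Psi(x)$ by \eqref{wconv}. Therefore
\[
\En^N(y_*)\le\En^N(\tilde x)\le(1-\lambda)\En^N(y_*)+\lambda\En^N(x)-\frac1N\sum_j\frac{|z_j|^2}{4L+|z_j|}.
\]
Divide by $\lambda$ and let $\lambda\to0$. The bound \eqref{decay} follows from \eqref{evi} with $x=y_*$.
\end{proof}

In the cold case we use the partition into short blocks. In the warm case we group them into blocks with $n_\kappa\le n\le2n_\kappa+19$ links. The constants $c_*,C_*$ depend only on $d$ and $\kappa$. For $x\in\K_N$, let $\Pi x\in\K_N$ agree with $x$ at the nodes and be affine along each block. Since $C_*a\le b\vt+C_*^2a^2/(b\vt)$ for every $b>0$, in both cases we have
\begin{equation}\label{chord}
\|\Pi x-x\|\le C_*a\le C\ep .
\end{equation}
The central estimate says that $X$ almost satisfies \eqref{evi}.

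\begin{lem}[Variational inequality]\label{l:evi}
For every fixed $y$ with $\En^N(y)<\infty$ and every $t>0$,
\begin{equation}\label{sevi}
\frac d{dt}\frac12\EE\|X-y\|^2\le\En^N(y)-\EE\,\En^N(\Pi X)+\kappa\Psi(y)+C\ep+C_*\frac{a^2}\vt\EE\|u\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Step 1. We construct the test field. For each block $B$ let $q_B=p_B(y)$. Let $V_B$ be the field aiming at $q_B$ that is given by Lemma \ref{l:field} in the cold case and by Lemma \ref{l:warm} in the warm case. In the variables $(x',\tau)$ consider the field
\[
\dot x'=y'-x',\qquad \dot\tau_B=V_B(\tau_B).
\]
The derivative of the constraint $\bar\tau_B-p_B(x)$ along this field is
\[
(q_B-\bar\tau_B)-(q_B-p_B(x))=-(\bar\tau_B-p_B(x)).
\]
So the field restricts to a tangent field $Z$ on $\M$, and it contracts each of the $d\cdot\#\{\text{blocks}\}$ scalar constraints at unit rate. By \eqref{mu},
\[
\dv_\mu Z=\sum_B\dv V_B-d\cdot\#\{\text{free nodes}\}+d\cdot\#\{\text{blocks}\}\ge\sum_B\dv V_B .
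\]
Put $Q=\frac1N\sum_B|V_B|^2$. Jensen's inequality gives $\Psi(\Pi y)\le\Psi(y)$. Thus \eqref{field} and \eqref{warm} yield
\begin{equation}\label{divZ}
T\dv_\mu Z\ge c_*\vt Q+\Psi(\Pi x)-(1+\kappa)\Psi(y)-2b\vt,
\end{equation}
where $b=C$ in the cold case, $b=\kappa$ in the warm case, and $c_*\le b$. In both cases $b\vt\le C\ep$. Note that $Z$ satisfies the assumptions of Lemma \ref{l:diss}.

Step 2. We compare $Z$ with $y-x$. On a block with the beads $0,\dots,n$ we have $Z_j=y_0-x_0+a\sum_{l\le j}(V_B)_l$. Hence $R=Z-(y-x)$ vanishes at the nodes, and $|R_j|\le a\sqrt n|V_B|+2na$. Summing over the beads, we get
\begin{equation}\label{R}
\|R\|^2\le C_*a^2(1+Q).
\end{equation}

Step 3. By \eqref{weak}, the left-hand side of \eqref{sevi} equals $\EE\langle u,X-y\rangle=\EE\langle u,R-Z\rangle$. By \eqref{ibp}, this is at most
\[
\EE\big[\langle u,R\rangle+\langle\nabla(E+U),Z\rangle-T\dv_\mu Z\big].
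\]
The function $E$ is linear and $1$-Lipschitz, so $\langle\nabla E,Z\rangle\le E(y)-E(x)+\|R\|$. Also, $\langle\nabla U,Z\rangle\le2L\ell+\|R\|$. By \eqref{R} and Young's inequality, the terms that contain $R$ are bounded by
\[
(\|u\|+2)\|R\|\le c_*\vt(1+Q)+C_*\frac{a^2}\vt\big(1+\|u\|^2\big).
\]
The singular term $c_*\vt Q$ is cancelled by \eqref{divZ}. Finally, we replace $E(x)$ by $E(\Pi x)$, at the cost \eqref{chord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:est}]
Put $A=1+\Psi(y(0))$. Expanding the square shows that $\EE\|X(t)-y(t)\|^2$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, and that the chain rule applies to it. By \eqref{evi} with $x=\Pi X$ and by \eqref{chord},
\[
\EE\langle\dot y,y-X\rangle\le\EE\,\En^N(\Pi X)-\En^N(y)+C\ep\big(1+\|\dot y\|^2\big).
\]
We add this to \eqref{sevi} with $y=y(t)$. The energies cancel. Integrating in time and using \eqref{diss} and \eqref{ydiss}, we find
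\begin{equation}\label{short}
\EE\|X(t)-y(t)\|^2\le\EE\|X(0)-y(0)\|^2+CA\ep(1+t).
\end{equation}
Next we use \eqref{sevi} with $y=y_*$. We have $\Psi(y_*)\le\Psi(y(0))+2L$. Hence Lemma \ref{l:growth} and \eqref{chord} give
\[
\frac d{dt}\EE\|X-y_*\|^2\le-\frac1{2L}\EE\|X-y_*\|^2+CA\ep+C_*\frac{a^2}\vt\EE\|u\|^2 .
\]
By Gronwall's lemma, \eqref{diss} and \eqref{decay},
\begin{equation}\label{late}
\EE\|X(t)-y(t)\|^2\le16L^2e^{-t/(2L)}+CA\ep .
\end{equation}
It remains to use \eqref{short} for $t\le2L\log(2+1/\ep)$ and \eqref{late} for larger $t$.
\end{proof}

\section{Convergence to generalized solutions}\label{s:lim}

We return to the setting of Remark \ref{r:data}. In a fabric a single thread can carry a finite load, so the tensions have to be measures, as in the static theory \cite{Si}. In case (N), derivatives and measures are considered on the disjoint union of the closed edges.

\begin{defn}[Generalized solution]\label{d:sol}
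A \emph{generalized solution} of \eqref{pde} with the constraints \eqref{relax} is a map $\eta\in H^1_{loc}([0,\infty);L^2(\Omega;\R^d))$ with values in $\K$ and with $\eta(0)=\alpha$ that has the following property. For a.e. $t$ there are finite measures $\sigma_i\ge0$ and unit vector fields $\tau_i\in L^2(\sigma_i;\R^d)$ such that
\begin{itemize}
\item[(i)] $\p_i\zeta_l\to\tau_i$ in $L^2(\sigma_i)$ whenever $\zeta_l\in\K\cap C^1$ converge uniformly to $\eta(t)$;
\item[(ii)] for every $C^1$ map $\phi$ that vanishes on $\Gamma$,
\[
\int_\Omega(g-\p_t\eta)\cdot\phi\,ds=\sum_i\int\tau_i\cdot\p_i\phi\,d\sigma_i .
\]
\end{itemize}
\end{defn}

Condition (i) gives a meaning to $\p_i\eta$ on the set that carries the tension, and says that the threads have their full length there. Such sequences $\zeta_l$ always exist, by the next lemma.

\begin{lem}\label{l:dense}
Let $\theta\ge0$ and $\eta\in\K$. There are strictly short maps $\zeta_l\in\K\cap C^1$ that converge uniformly to $\eta$ and satisfy $\limsup\En_\theta(\zeta_l)\le\En_\theta(\eta)$.
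\end{lem}

\begin{proof}
By convexity we may replace $\eta$ by $(1-\lambda)\eta+\lambda\beta$ with small $\lambda>0$. So let $\eta$ be strictly short. It is enough to find $C^1$ approximations whose derivatives converge in $L^1$ and stay in a compact subset of the open unit ball.

In case (N) we mollify the periodic extension of $\p_s\eta$ on each edge. This preserves the positions of the vertices. In case (F) let $\chi$ be the function of $\operatorname{dist}(\cdot,\Gamma)$ that vanishes below $\epsilon^2$, equals $1$ above $\epsilon$, and is affine in the logarithm in between. Put $\phi=\chi(\eta-\beta)$. Since $|\eta-\beta|\le C\operatorname{dist}(\cdot,\Gamma)$, we have
\[
\p_i(\beta+\phi)=(1-\chi)\p_i\beta+\chi\p_i\eta+O(1/|\log\epsilon|).
\]
The map $\phi$ vanishes near $\Gamma$. We dilate it slightly about the centre of the square and mollify it. Since $\p_i\beta$ is uniformly continuous, this changes the bound on $|\p_i(\beta+\phi)|$ arbitrarily little.
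\end{proof}

\begin{prop}\label{p:sol}
For every $\alpha\in\K$ there is exactly one generalized solution. It is the gradient flow of $\En_0$.
\end{prop}

\begin{proof}
The gradient flow of $\En_0$ is the unique $H^1_{loc}$ curve in $\K$ that starts from $\alpha$ and for which $f=g-\p_t\eta$ satisfies, at a.e. time,
\begin{equation}\label{normal}
\int_\Omega f\cdot(\zeta-\eta)\,ds\le0\qquad\text{for all }\zeta\in\K .
\end{equation}
We show that \eqref{normal} is equivalent to the existence of $\sigma_i,\tau_i$ with the properties (i) and (ii).

Assume (i) and (ii). Let $\zeta\in\K\cap C^1$, and test with $\phi=\zeta-\zeta_l$. In the limit we see that the integral in \eqref{normal} equals $\sum_i\int(\tau_i\cdot\p_i\zeta-1)\,d\sigma_i\le0$. By Lemma \ref{l:dense} this extends to all $\zeta\in\K$.

Now assume \eqref{normal}. Consider the problem of maximizing $\int f\cdot\zeta\,ds$ over the $C^1$ maps with $\zeta=\beta$ on $\Gamma$, under the convex constraints $|\p_i\zeta|^2-1\le0$ in the space of continuous functions. By Lemma \ref{l:dense}, the supremum is $\int f\cdot\eta\,ds$. The map $\beta$ satisfies the constraints strictly. So the Lagrange multiplier theorem \cite[\S 8.3]{Lu} provides finite measures $\sigma_i\ge0$ such that
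\[
\mathcal Q(\zeta):=\frac12\sum_i\int(|\p_i\zeta|^2-1)\,d\sigma_i-\int_\Omega f\cdot(\zeta-\eta)\,ds\ge0
\]
for all $C^1$ maps with $\zeta=\beta$ on $\Gamma$. Let $\zeta_l$ be as in (i). The first term of $\mathcal Q(\zeta_l)$ is nonpositive and the second one tends to zero, so both tend to zero. Thus $\zeta_l$ is a minimizing sequence for $\mathcal Q$. By the parallelogram identity, $\p_i\zeta_l$ converges in $L^2(\sigma_i)$ to some $\tau_i$, and $|\tau_i|=1$. Interlacing two sequences shows that $\tau_i$ does not depend on the sequence. Finally, let $l\to\infty$ in $\mathcal Q(\zeta_l+\lambda\phi)\ge0$. The term that is linear in $\lambda$ must vanish, and this is (ii).
\end{proof}

\begin{rem}[The triod]\label{r:triod}
The data of \cite{TV} fit Remark \ref{r:data}, with $\beta$ the affine interpolation of $\alpha$ on each arm. Let $(\eta,\sigma)$ be a solution in the sense of \cite{TV} with $\sigma\ge0$, and let $\zeta\in\K$. Integration by parts, the balance of forces at the junction and \eqref{relax} give
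\[
\int_\Omega(g-\p_t\eta)\cdot(\zeta-\eta)\,ds=\int_\Omega\sigma\,(\p_s\eta\cdot\p_s\zeta-1)\,ds\le0 .
\]
This is \eqref{normal}. Hence $\eta$ is the solution of Proposition \ref{p:sol}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use the cold case of Section \ref{s:est} if $\theta=0$. If $\theta>0$ we use the warm case, so that $\En^N$ is defined with the parameter $\vt$. The radius $L$ can be chosen uniformly along the sequence. Maps on $\Omega$ are identified with their restrictions to the beads.

Step 1. We compare the energies. For $y\in\K_N$ let $\hat y$ be the piecewise linear interpolant in case (N). In case (F) let it be the piecewise bilinear interpolant of the values at the vertices of the grid. Then $|\p_i\hat y|\le1$, $\max_j|\hat y(s_j)-y_j|\to0$ and $\max_\Gamma|\hat y-\beta|\to0$, uniformly in $y$. On bounded sets of Lipschitz functions, averages over the free beads converge uniformly to integrals over $\Omega$.

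We claim that
\begin{equation}\label{liminf}
\liminf\En^N(y)\ge\En_\theta(\eta)\qquad\text{if }\hat y\to\eta\text{ uniformly}.
\end{equation}
We have $\eta\in\K$, so this is clear for $\theta=0$. For $\theta>0$ it follows from weak lower semicontinuity and the inequality
\[
\Psi(y)\ge(1+o(1))\,\frac\theta m\sum_i\int_\Omega W(\p_i\hat y)\,ds .
\]
In case (N) this is an equality. In case (F) we first apply Jensen's inequality along each strand. On each cell of the grid, $\p_i\hat y$ is a convex combination of the slopes of the two parallel sides, so we apply Jensen's inequality again. It remains to note that $N/(2Mk^2)\to1$. On the other hand, $\En^N(\zeta)\to\En_\theta(\zeta)$ for every strictly short $\zeta\in\K\cap C^1$, by convergence of Riemann sums.

Step 2. Fix a strictly short $\alpha'\in\K\cap C^1$, and let $y(t)$ be the gradient flow of $\En^N$ starting from $\alpha'$. The numbers $\Psi(y(0))$ are bounded. By \eqref{ydiss} and the Lipschitz bound in space, a subsequence of $\hat y$ converges locally uniformly on $[0,\infty)\times\Omega$ to some $\eta'\in H^1_{loc}([0,\infty);L^2)$. We integrate \eqref{evi} in time and use Step 1 and Fatou's lemma. This gives
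\[
\frac12\|\eta'(t_2)-\zeta\|_{L^2}^2-\frac12\|\eta'(t_1)-\zeta\|_{L^2}^2\le\int_{t_1}^{t_2}\big(\En_\theta(\zeta)-\En_\theta(\eta'(t))\big)\,dt,\qquad 0\le t_1<t_2,
\]
for all strictly short $\zeta\in\K\cap C^1$. By Lemma \ref{l:dense} the same holds for all $\zeta$. Hence $\eta'$ is the gradient flow of $\En_\theta$ starting from $\alpha'$, and the whole sequence converges. By \eqref{decay}, $\|y(t_2)-y(t_1)\|\le4Le^{-t_1/(4L)}$, and this bound passes to $\eta'$. Therefore $\sup_{t\ge0}\|y(t)-\eta'(t)\|\to0$.

Step 3. In the cold case $\ep\to0$. In the warm case every $\kappa$ is eventually admissible, because $M\to\infty$, and then $\ep\to\kappa$. In both cases Theorem \ref{t:est} gives
\[
\limsup\ \sup_{t\ge0}\EE\|X(t)-y(t)\|^2\le\|\alpha-\alpha'\|^2_{L^\infty}.
\]
The flow of $\En_\theta$ is a contraction, so $\|\eta'(t)-\eta(t)\|_{L^2}\le\|\alpha-\alpha'\|_{L^\infty}$. By Lemma \ref{l:dense} we may let $\alpha'\to\alpha$, and we conclude that $\sup_{t\ge0}\EE\|X(t)-\eta(t)\|^2\to0$.

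The function $j\mapsto|X_j(t)-\eta(t,s_j)|$ is bounded by $2L$ and is $2$-Lipschitz for the path distance in the network. Every ball of a fixed radius contains a fraction of the beads that is bounded from below. So the convergence in mean square implies \eqref{conv}. The last two assertions of the theorem are Proposition \ref{p:sol} and Remark \ref{r:triod}.
\end{proof}

\section{Optimality of the temperature threshold}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Here $N=1/a$, and $\mu$ is the uniform measure on the directions $\tau\in\Sigma_N$. Let $v_j=P_gx_j$ be the horizontal part of $x_j$. Put
\[
\ell=(\vt/a^2)^{1/4}\to0,\qquad U(x)=\ell\|v\|,\qquad R=\ell a^2/8 .
\]
If $\|v\|\le R$, then $\sum|P_g\tau_j|^2\le4N\|v\|^2/a^2\le1/16$. Therefore the set
\[
\mathcal U=\{\|v\|\le R,\ g\cdot\tau_j<0\text{ for all }j\}
\]
is a connected component of $\{\|v\|\le R\}$ in $\Sigma_N$, and $v$ is a coordinate on it. In this coordinate $\mu$ has, up to a constant factor, the density $\prod(1-|P_g\tau_j|^2)^{-1/2}\in[1,2]$. On $\mathcal U$ we have $\max_j|x_j-\alpha(s_j)|\le C\sqrt NR\to0$ and
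\[
0\le E(\alpha)-E(x)\le a\sum|P_g\tau_j|^2\le4\|v\|^2/a^2\le\ell\|v\|/2 .
\]
Hence $F=E+U-E(\alpha)$ satisfies $\ell\|v\|/2\le F\le\ell\|v\|$ on $\mathcal U$.

Let $A=\mathcal U\cap\{\|v\|\le R/2\}$, and let the initial law be $\nu$ conditioned on $A$. For large $N$, the set $A$ contains all upward configurations with $\max_j|P_g\tau_j|\le\vt$. They have $\mu$-measure at least $(c\vt)^{(d-1)N}$, and they satisfy $F/T\le N$. Since $F\ge0$ on $A$, we get $\rho_0\le e^N(c\vt)^{-(d-1)N}$. Thus $a^2S\to0$, and \eqref{hyp} holds.

Let $\phi=\min\{1,2-2\|v\|/R\}$ on $\mathcal U$, and $\phi=0$ elsewhere. Comparing $\mathcal U\setminus A$ with $\mathcal U\cap\{\|v\|\le R/8\}$, we obtain
\[
\frac{\mathcal D(\phi)}{\nu(A)}\le\frac{4T}{R^2}\cdot2\cdot8^{(d-1)N}e^{-\ell R/(8T)}
=512\,\ell^2N\,8^{(d-1)N}e^{-N/(64\ell^2)}\le e^{-2N}
\]
for large $N$. The spectral theorem gives $\|\phi-\mathsf P_t\phi\|^2_{L^2(\nu)}\le t\,\mathcal D(\phi)$. Since $\phi=1$ on $A$, it follows that
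\[
\mathbb P(X(t)\notin\mathcal U)\le\frac1{\nu(A)}\int_A(\phi-\mathsf P_t\phi)\,d\nu\le\Big(\frac{t\,\mathcal D(\phi)}{\nu(A)}\Big)^{1/2}\le e^{-N/2},\qquad t\le e^N .
\]
This proves the first claim. The upright whip does not minimize the convex functional $\En_0$, so the gradient flow starting from it is not constant. Hence \eqref{conv} fails.
\end{proof}

\appendix
\section{The Riemannian reference measure}

Let $D$ be the Jacobian matrix of the link lengths with respect to the free beads, and let $J=\sqrt{\det DD^{\mathsf T}}$. By the coarea formula, the normalized Riemannian volume $\mu'$ of $\M$ is proportional to $J\mu$. With $\mu'$ in place of $\mu$, equation \eqref{fp} describes the Riemannian gradient flow perturbed by the Riemannian Brownian motion.

Hadamard's inequality gives $J\le2^N$. So \eqref{cut}, the construction of $X$ and Lemma \ref{l:diss} remain valid. On the set $A$ of Remark \ref{r:init} we have $DD^{\mathsf T}\ge c''_\lambda I$, by compactness on each short block. Hence that remark remains valid too.

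\begin{prop}
If $\theta=0$ and $M\to\infty$, then Theorem \ref{t:main} holds with $\mu'$ in place of $\mu$.
\end{prop}

\begin{proof}
We have $\dv_{\mu'}Z=\dv_\mu Z+Z\log J$ and
\[
Z\log J=\sum_l\dot D_l\,D^+e_l,\qquad D^+=D^{\mathsf T}(DD^{\mathsf T})^{-1}.
\]
Here $l$ runs over the links, and $e_l$ are the standard basis vectors. The row $\dot D_l$ has the entries $\pm V_l$ at the free ends of the link $l$. We claim that a block with the links $1,\dots,n$ contributes at most $C|V|(n+1/\varrho)$ to this sum in absolute value.

We use the identity $|D^+b|=\sup\{\sigma\cdot b:|D^{\mathsf T}\sigma|\le1\}$. Let $|D^{\mathsf T}\sigma|\le1$ and $\psi_l=\sigma_l\tau_l$. Then $\sum_{l<n}|\psi_{l+1}-\psi_l|^2\le1$, so $|\psi_l-\psi_1|\le\sqrt n$. Choose signs $\epsilon_l$ with $\epsilon_l\tau_l\cdot\tau_1\ge0$. Then $|\sigma_l-\epsilon_l\sigma_1|\le\sqrt2|\psi_l-\psi_1|\le\sqrt{2n}$. If $|\sigma_1|\ge2\sqrt n$, then $|\psi_l|\ge|\sigma_1|/2$ for all $l$, and hence
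\[
\varrho^2\le C\sum_{l<n}\Big|\frac{\psi_{l+1}}{|\psi_{l+1}|}-\frac{\psi_l}{|\psi_l|}\Big|^2\le\frac C{\sigma_1^2}.
\]
Thus $|D^+(e_l-\epsilon_le_1)|\le\sqrt{2n}$ and $|D^+e_1|\le2\sqrt n+C/\varrho$. The claim follows, because $|\dot D_l|\le\sqrt2|V_l|$ and $|\sum\epsilon_l\dot D_l|\le2|V|$.

Now use the field $V^0$ of Corollary \ref{c:long} on each block. Suppose that $(1-|q|)n^2$ exceeds a suitable constant depending on $d$. By \eqref{long} and Young's inequality, the sum of $\dv V^0$ and the contribution of the block to $Z\log J$ is then at least $\frac c2|V^0|^2-Cn^2$. Fix $\lambda>0$, and take blocks whose length is a large constant times $\lambda^{-1/2}$. The proof of Lemma \ref{l:evi} in the cold case now applies to every $y$ whose links are not longer than $(1-\lambda)a$, with constants depending on $\lambda$.

In the proof of Theorem \ref{t:est}, we apply this to $(1-\kappa)y(t)+\kappa\beta$ and $(1-\kappa)y_*+\kappa\beta$, where $\kappa\in(0,1)$ is fixed. The additional errors are bounded by $C\kappa(1+\|\dot y\|^2)$. So the estimate of that theorem holds with $\kappa+C_{\kappa,\beta}\,\ep$ in place of $\ep$, once $M$ is large. Since $\kappa$ is arbitrary, the proof in Section \ref{s:lim} goes through.
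\end{proof}

\end{document}
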